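# A short proof of the sample complexity of KL-BSS

Claude

*Autonomous unpublished manuscript*

**Abstract.** KL-BSS is a method of Gao, Tai and Aragam for neighbourhood selection in linear structural equation models. It succeeds under a weaker eigenvalue condition than best subset selection (BSS). We give a one-page proof of its recovery guarantee, using orthogonal projections, a separating hyperplane and the moment generating function of a $\chi^2$ variable. No random matrix theory is needed. The argument covers BSS as a special case and gives a sharper bound with explicit constants. Together with short proofs of the known lower bounds, it shows that KL-BSS is minimax optimal at every signal-to-noise ratio. It also shows that the formula originally stated for the minimax rate needs a correction when the signal is strong, and we give the corrected rate.

## 1 Introduction

To learn a linear structural equation model (SEM) from data, one repeatedly has to find the parents of a node among a set of candidates. This is a support recovery problem in which the covariates may be strongly dependent. Gao, Tai and Aragam (2023), cited below as [GTA], showed that best subset selection (BSS) leaves part of the signal unused in this setting. Their estimator, KL-BSS, penalises a candidate support whose fitted coefficients are too small. Their main results give its pointwise and minimax sample complexity [GTA, Theorems 4.2 and 4.3], and both rest on a general recovery guarantee [GTA, Theorem A.1].

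The penalty is the value of a nonconvex quadratic program whose centre and matrix are both random. The original proof controls this program using operator norm bounds for sample covariance matrices and a bound on the location of its minimiser. Nothing of the kind is needed for BSS, which suggests a question:

> *Can KL-BSS be analysed as simply as BSS?*

We show that it can.

### 1.1 Overview

Consider $n$ independent observations from a Gaussian linear model, written in matrix form as

$$
Y=X\beta+\epsilon,\qquad \text{rows of } X\sim\mathcal N(0,\Sigma),\qquad \epsilon\sim\mathcal N(0,\sigma^2I_n)\text{ independent of }X. \tag{1}
$$

Let $\beta$ have $s$ nonzero entries, and let $T$ be a wrong support of size $s$ that misses $r$ of them. BSS allows $T$ to use any coefficient vector in a subspace. The squared distance from $X\beta$ to the resulting fits is a multiple of a $\chi^2_{n-s}$ variable, which is why BSS is easy to analyse. KL-BSS replaces the subspace by a union of $2^r$ convex sets, one for each sign pattern.

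**Example 1.** In the two-variable model of [GTA, Example 1], take $X_2=aX_1+\xi$ and $Y=X_1+\epsilon$, with $X_1,\xi,\epsilon$ independent standard normal variables. Then

$$
\mathbb E(X_1-\gamma X_2)^2=(1-a\gamma)^2+\gamma^2 .
$$

BSS lets $\gamma$ range over the whole line, where the minimum is $1/(1+a^2)$. KL-BSS with threshold $1$ restricts $\gamma$ to the two rays $\gamma\ge1$ and $\gamma\le-1$. Each ray is convex, and on each the minimum is at least $1$.

The proof rests on two observations.

- *Almost all of the noise cancels exactly.* The support $T$ can win only if one of its admissible fits lies within $\sqrt6\,\|z\|$ of $X\beta$, where $z$ is a projection of the noise onto $r+1$ dimensions.
- *A convex set is as easy as a subspace.* On each convex piece, a separating hyperplane shows that the empirical squared distance is at least the population squared distance times a single $\chi^2_{n-s}$ variable.

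Nonconvexity therefore costs only a factor $2^r$, which is harmless in the union bound over supports.

### 1.2 Contributions

1. We prove an explicit error bound for KL-BSS and BSS together (Theorem 1). Its proof replaces Lemmas D.1–D.5 of [GTA]. It uses no covering argument or matrix concentration, and it does not locate the empirical minimiser.
2. We deduce the general and pointwise guarantees of [GTA] (Corollary 2).
3. We prove that KL-BSS is minimax optimal over both design classes of [GTA], for all parameter values (Theorem 3).

The rate formula printed in [GTA, Theorem 4.3] cannot be proved as it stands, because it is false for some parameter values. Section 4.3 gives counterexamples and explains how our statements contain the bounds established there.

### 1.3 Related work

The only earlier analysis of KL-BSS that we know is that of [GTA]. The estimator, the eigenvalue $\lambda_{\mathrm K}$ and the interpretation of the signal as a minimal Kullback–Leibler divergence all come from that paper.

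For BSS under general Gaussian design, Wainwright (2009) combined $\chi^2$ tail bounds with a union bound that groups supports by their overlap with the truth. Gao and Aragam (2025) give a recent treatment. For $\Sigma=I_d$, Rahnama Rad (2011) obtained sharper bounds by averaging a conditional Chernoff bound over a $\chi^2_{n-s}$ variable. The last step of our proof is his, and our rate has the same form as his. These analyses concern unconstrained least squares, so they do not capture the additional signal used by KL-BSS.

Our two observations also have familiar sources. The first is a variant of the basic inequality for least squares (see van de Geer, 2000). For the second, splitting a hypothesis into convex pieces and separating each at a closest point is a standard device in testing (see Goldenshluger, Juditsky and Nemirovski, 2015). The $\chi^2$ law that we use is the classical one for the reciprocal of a diagonal entry of an inverse Wishart matrix, which Candès and Recht (2013) also used to shorten recovery proofs. Our contribution is to show that these tools suffice for the KL-BSS score.

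The three terms of the lower bound, and the two ensembles used with Fano's inequality, appear in Wang, Wainwright and Ramchandran (2010). We include proofs to keep the paper self-contained.

### 1.4 Outline of the paper

Sections 2 and 3 describe the model and the estimator, and Section 4 states the results. Appendix A proves the error bound. Appendix B converts it into rates and proves the lower bounds.

### 1.5 Notation

We write $[d]=\{1,\dots,d\}$, and $\mathcal T_{d,s}$ for the subsets of $[d]$ of size $s$. The standard basis vectors are $e_j$. The matrix $\Pi_S$ projects onto the span of the columns $X_S$, and $\Pi^\perp=I_n-\Pi$ for any orthogonal projection $\Pi$. The matrix $\Sigma_{S|T}$ is the conditional covariance of the variables in $S\setminus T$ given those in $T$. Maximum and minimum are written $\vee$ and $\wedge$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend at most on the parameters $\delta$ and $c_0$ introduced below.

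## 2 Preliminaries

### 2.1 Graphical models

In a Gaussian linear SEM, each variable is a linear function of its parents in a directed acyclic graph, plus independent Gaussian noise. Let $\Omega$ be the set of covariance matrices of such models on $d$ variables whose noise variances are all at least $\sigma_{\min}^2>0$. We use only two facts about $\Omega$. Its elements are positive definite, and it contains $\omega I_d$ for every $\omega\ge\sigma_{\min}^2$, by taking the empty graph.

### 2.2 Problem setup

Throughout, $1\le s\le d/2$, the matrix $\Sigma$ is positive definite, and $\beta$ belongs to

$$
\Theta=\{\beta\in\mathbb R^d:\ \|\beta\|_0=s,\ \ |\beta_j|\ge\beta_{\min}\text{ whenever }\beta_j\neq0\},\qquad \beta_{\min}>0 .
$$

The target is $S_*=\operatorname{supp}(\beta)$. The *minimax sample complexity* of a class of pairs $(\beta,\Sigma)$ at level $\delta$ is the least $n$ for which some estimator satisfies $\mathbb P(\widehat S\ne S_*)\le\delta$ on the whole class.

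## 3 KL-BSS as weighted least squares

### 3.1 Comparing two candidates

Fix a threshold $b\in[0,\beta_{\min}]$. As in [GTA, Section 3.2], the constraint on a set of coordinates $R$ is

$$
\Theta_R(b)=\{\gamma\in\mathbb R^R:\ |\gamma_j|\ge b\text{ for all }j\in R\}.
$$

Given distinct $S,T\in\mathcal T_{d,s}$, let $W=S\cap T$ and $r=|S\setminus T|$. For $D\in\{S,T\}$, put $R=D\setminus W$ and $\widetilde X_R=\Pi_W^\perp X_R$. Let $\widehat\gamma$ be the least squares coefficient vector of $\Pi_W^\perp Y$ on $\widetilde X_R$. The score of $D$ in this comparison is

$$
\mathcal L(D)=\frac{\|\Pi_D^\perp Y\|^2}{n-s}+\min_{\gamma\in\Theta_R(b)}\frac{\|\widetilde X_R(\widehat\gamma-\gamma)\|^2}{n-s+r}.
$$

It is convenient to merge the two terms. Define

$$
A_D=\{\alpha\in\mathbb R^d:\ \operatorname{supp}(\alpha)\subseteq D,\ \ |\alpha_j|\ge b\text{ for all }j\in D\setminus W\},
$$

in which the coordinates in $W$ are unconstrained. For $\alpha\in A_D$ we have $\Pi_D^\perp X\alpha=0$ and $(\Pi_D-\Pi_W)(Y-X\alpha)=\widetilde X_R(\widehat\gamma-\alpha_R)$. Hence

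$$
(n-s)\mathcal L(D)=\min_{\alpha\in A_D}\Big\{\|\Pi_D^\perp(Y-X\alpha)\|^2+\theta\,\|(\Pi_D-\Pi_W)(Y-X\alpha)\|^2\Big\}, \tag{2}
$$

where $\theta=(n-s)/(n-s+r)$. If $n\ge2s$, then $1/2\le\theta\le1$.

### 3.2 The estimator

The estimator $\widehat S$ passes through $\mathcal T_{d,s}$ in some order. It compares the current winner with the next candidate and keeps the one with the smaller score. The choice $b=\beta_{\min}$ gives KL-BSS, and $b=0$ gives BSS. If $S_*$ has the strictly smaller score in its comparison with every other $T$, then $\widehat S=S_*$, whatever the order and the rule for ties.

## 4 Analysis of KL-BSS

### 4.1 Signal and eigenvalue conditions

For $T\in\mathcal T_{d,s}\setminus\{S_*\}$, let $W$, $r$ and $A_T$ refer to the pair $(S_*,T)$. Define the signal by

$$
\Delta(T)=\frac1{\sigma^2}\min_{\alpha\in A_T}(\beta-\alpha)^\top\Sigma(\beta-\alpha),\qquad \Delta=\min_{T\ne S_*}\frac{\Delta(T)}{r}.
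$$

It is positive, because $A_T$ is closed and does not contain $\beta$. Minimising over $\alpha_W$ and then completing the square gives

$$
\begin{aligned}
\sigma^2\Delta(T)&=\min_{\gamma\in\Theta_{T\setminus S_*}(b)}u^\top\Sigma_{S_*\cup T|W}\,u,\qquad u=(\beta_{S_*\setminus T},-\gamma),\\
&=\beta_{S_*\setminus T}^\top\Sigma_{S_*|T}\,\beta_{S_*\setminus T}+\min_{\gamma\in\Theta_{T\setminus S_*}(b)}(\gamma-\gamma_0)^\top\Sigma_{T|W}(\gamma-\gamma_0),
\end{aligned} \tag{3}
$$

where $\gamma_0$ is the unconstrained minimiser. For $b=\beta_{\min}$, the last two terms are the quantities $\sigma^2\Delta_1$ and $\sigma^2\Delta_2$ of [GTA]. The signal $\Delta(\mathcal M)$ of that paper is the minimum of $(\Delta_1\vee\Delta_2)/r$ over $T$ and over a model class $\mathcal M$. Thus $\Delta\ge\Delta(\mathcal M)$ for every model in $\mathcal M$.

The eigenvalues associated with BSS and KL-BSS are

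$$
\lambda_{\mathrm B}=\min_{T\ne S_*}\lambda_{\min}(\Sigma_{S_*|T}),\qquad
\lambda_{\mathrm K}=\min_{T\ne S_*}\ \inf_{u\in\Theta_{S_*\triangle T}(\beta_{\min})}\frac{u^\top\Sigma_{S_*\cup T|W}\,u}{\min_{|R|=r}\|u_R\|^2}.
$$

They bound the signal from below:

$$
\Delta\ge\frac{\lambda_{\mathrm B}\beta_{\min}^2}{\sigma^2}\quad\text{for every }b,\qquad\quad
\Delta\ge\frac{\lambda_{\mathrm K}\beta_{\min}^2}{\sigma^2}\quad\text{for }b=\beta_{\min}. \tag{4}
$$

The first bound follows from the second line of (3), since $\|\beta_{S_*\setminus T}\|^2\ge r\beta_{\min}^2$. The second follows from the first line of (3), since every entry of $u$ then has modulus at least $\beta_{\min}$.

### 4.2 Pointwise and minimax sample complexity

All of our upper bounds come from the following result.

**Theorem 1.** *Let $b\in[0,\beta_{\min}]$ and $n\ge2s$. Then*

$$
\mathbb P(\widehat S\ne S_*)\le\sum_{r=1}^s\Big(\frac{ed}{r}\Big)^{2r}\Big(1+\frac{r\Delta}{12}\Big)^{-(n-s)/2}.
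$$

*In particular, the error probability is at most $\delta\in(0,1)$ if*

$$
n-s\ \ge\ s\vee\max_{r\in[s]}\frac{12\,r\log(d/r)+2\log(1/\delta)}{\log(1+r\Delta/12)}. \tag{5}
$$

The proof is in Appendix A. To state the consequences, define for $\rho>0$

$$
N(\rho)=s\vee\frac{\log d}{\rho}\vee\frac{s\log(d/s)}{\log(1+s\rho)},\qquad
N_0(\rho)=\frac{\log(d-s)}{\rho}\vee\log\binom{d-s}{s}.
$$

The second expression is the rate that appears in [GTA]. It vanishes when $d=2$, so statements about $N_0$ assume $d\ge3$.

**Corollary 2.** *Let $0<\rho\le\Delta$ and $\delta\in(0,1)$, with $\delta\le1/2$ if $d=2$. Each of the following conditions implies $\mathbb P(\widehat S\ne S_*)\le\delta$:*

- *(a)* $\displaystyle n-s\ge500\max_{r\in[s]}\frac{\log\binom{d-s}{r}+\log(1/\delta)}{r\rho\wedge1}$;
- *(b)* $n\ge C_\delta\,N(\rho)$;
- *(c)* $n\ge C_\delta\,(s\vee N_0(\rho))$.

*Here $C_\delta$ depends only on $\delta$. One may take $\rho=\lambda_{\mathrm K}\beta_{\min}^2/\sigma^2$ for KL-BSS and $\rho=\lambda_{\mathrm B}\beta_{\min}^2/\sigma^2$ for BSS.*

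Part (a) with $\rho=\Delta(\mathcal M)$ is the general guarantee [GTA, Theorem A.1]. Part (c) is the pointwise result [GTA, Theorem 4.2]; the term $s$ is discussed in Section 4.3. As in that paper, the pointwise statement gives sufficient sample sizes, and the two methods are compared through these sizes.

For the minimax result, fix $c_0>0$. Let $\mathcal M_{\mathrm K}$ be the set of $(\beta,\Sigma)\in\Theta\times\Omega$ with $\lambda_{\mathrm K}\ge c_0\sigma_{\min}^2$, and define $\mathcal M_{\mathrm B}$ in the same way using $\lambda_{\mathrm B}$.

**Theorem 3.** *Fix $\delta\in(0,1/2)$ and put $\rho=\sigma_{\min}^2\beta_{\min}^2/\sigma^2$. The minimax sample complexity of each of $\mathcal M_{\mathrm K}$ and $\mathcal M_{\mathrm B}$ is of order*

$$
N(\rho)=s\vee\frac{\log d}{\rho}\vee\frac{s\log(d/s)}{\log(1+s\rho)} .
$$

*KL-BSS attains this order on both classes.*

Corollary 2 and Theorem 3 are proved in Appendix B.

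### 4.3 Comparison with the original statements

Theorem 4.3 of [GTA] asserts that KL-BSS is optimal on both classes and that the optimal rate is $N_0(\rho)$. Theorem 3 proves the first assertion without restriction.

For the second assertion, the lower bounds established in [GTA, Theorem B.1 and Corollary B.2] correspond to the last two terms of $N(\rho)$, and the upper bound to $s\vee N_0(\rho)$. Our results contain all three, up to constants. The two rates satisfy

$$
N(\rho)\ \lesssim\ s\vee N_0(\rho)\ \lesssim\ N(\rho)\log(2+s\rho). \tag{6}
$$

If $s\rho\log(d/s)\lesssim\log d$, and in particular if $s\rho\lesssim1$, then $N(\rho)\asymp N_0(\rho)\asymp(\log d)/\rho$ and the printed formula holds. For bounded $\rho$, the gap in (6) is at most logarithmic in $s$. Gao and Aragam (2025) explicitly allow such a gap in their definition of optimality.

Up to constants, however, the formula $N_0$ can fail in either direction.

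**Example 2 (The printed rate can be too large).** Let $d=s^2$ and $\rho=1$. Then $N(\rho)=s$, whereas $N_0(\rho)\ge s\log(s-1)$. By Theorem 3, KL-BSS succeeds uniformly on both classes with $O(s)$ samples.

**Example 3 (The term $s$ is needed).** Let $d=2s$ and $\rho=1$. Then $N_0(\rho)=\log s$, whereas every estimator needs at least $s$ samples. Similarly, the maximum in Corollary 2(a) cannot here be reduced to its endpoints $r=1$ and $r=s$, as it is in the second line of [GTA, Theorem A.1]. Neither issue arises for $s\le d/3$. In that range $\binom{d-s}{r}$ increases on $[s]$ and $N_0(\rho)\ge s\log2$.

## 5 Conclusion

The constraint that separates KL-BSS from BSS is a union of $2^r$ convex sets, and each of them can be handled by the same $\chi^2$ calculation as a subspace. This gives a short proof of the recovery guarantee, and the resulting bound is sharp up to constants in the minimax sense at fixed error level. We have worked with known $s$ and $\beta_{\min}$, as in the main theorems of [GTA], and have not treated that paper's extensions to unknown parameters.

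## Appendix A: Proofs for KL-BSS

### A.1 Proof of Theorem 1

The theorem follows from a bound for a single comparison.

**Lemma 4.** *Let $n\ge2s$, and let $T\in\mathcal T_{d,s}$ satisfy $r=|S_*\setminus T|\ge1$. In the comparison of $S_*$ with $T$,*

$$
\mathbb P\big(\mathcal L(T)\le\mathcal L(S_*)\big)\le4^r\Big(1+\frac{\Delta(T)}{12}\Big)^{-(n-s)/2}.
$$

*Proof of Theorem 1.* The number of supports $T$ with $|S_*\setminus T|=r$ is

$$
\binom sr\binom{d-s}r\le\binom d{2r}\le\Big(\frac{ed}{2r}\Big)^{2r},
$$

and each has $\Delta(T)\ge r\Delta$. Lemma 4 and a union bound give the first claim. Under (5), the $r$th term of the sum is at most

$$
\delta\,(ed/r)^{2r}(d/r)^{-6r}\le\delta\,(e^2/16)^r\le\delta\,2^{-r},
$$

because $d/r\ge2$. Summing over $r$ gives the second claim. ∎

### A.2 Proof of Lemma 4

Let $m=n-s$. Let $E\subseteq\mathbb R^d$ be the span of $\beta$ and $\{e_j:j\in T\}$. It has dimension $s+1\le n$, so $X$ is almost surely injective on $E$. Let $\Pi$ be the projection onto $XE$, and set

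$$
z=(\Pi-\Pi_W)\epsilon,\qquad q=\min_{\alpha\in A_T}\|X(\beta-\alpha)\|^2 .
$$

The ranges of $\Pi_W$, $\Pi_T$ and $\Pi$ are nested, with dimensions $s-r$, $s$ and $s+1$. Hence, given $X$, the number $q$ is fixed and $\|z\|^2/\sigma^2\sim\chi^2_{r+1}$.

**Step 1: If $\mathcal L(T)\le\mathcal L(S_*)$, then $q\le6\|z\|^2$.**

Since $b\le\beta_{\min}$, we may take $\alpha=\beta$ in (2) for $D=S_*$. Using $\theta\le1$, this gives

$$
m\mathcal L(S_*)\le\|\Pi_W^\perp\epsilon\|^2=\|\Pi^\perp\epsilon\|^2+\|z\|^2 .
$$

Now let $\alpha$ attain the minimum in (2) for $D=T$. Put $y=Y-X\alpha$ and $v=\Pi_W^\perp X(\beta-\alpha)$. Since $\beta-\alpha\in E$, we have $\Pi^\perp y=\Pi^\perp\epsilon$ and $(\Pi-\Pi_W)y=v+z$. Using $\theta\ge1/2$,

$$
\begin{aligned}
m\mathcal L(T)&=\|\Pi^\perp y\|^2+\|(\Pi-\Pi_T)y\|^2+\theta\|(\Pi_T-\Pi_W)y\|^2\\
&\ge\|\Pi^\perp\epsilon\|^2+\tfrac12\|v+z\|^2 .
\end{aligned}
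$$

So $\mathcal L(T)\le\mathcal L(S_*)$ implies $\|v+z\|\le\sqrt2\|z\|$, and therefore $\|v\|^2\le(1+\sqrt2)^2\|z\|^2\le6\|z\|^2$.

Finally, $v=X(\beta-\alpha')$ for a vector $\alpha'$ that differs from $\alpha$ only on $W$. Those coordinates are unconstrained, so $\alpha'\in A_T$ and $q\le\|v\|^2$.

**Step 2: There are $2^r$ variables $Z_K\sim\chi^2_m$ such that $q\ge\sigma^2\Delta(T)\min_KZ_K$.**

The set $\beta-A_T$ is the union of the $2^r$ nonrandom closed convex sets

$$
K=\{\beta-\alpha:\ \operatorname{supp}(\alpha)\subseteq T,\ \ \eta_j\alpha_j\ge b\text{ for all }j\in T\setminus W\}\subseteq E,
$$

indexed by $\eta\in\{\pm1\}^{T\setminus W}$. Fix one such $K$. Let $u_0$ minimise $u^\top\Sigma u$ over $K$, and put

$$
\kappa=u_0^\top\Sigma u_0\ge\sigma^2\Delta(T)>0,\qquad F=\{w\in E:\ w^\top\Sigma u_0=0\}.
$$

By convexity, $u_0^\top\Sigma(u-u_0)\ge0$ for all $u\in K$. Thus every $u\in K$ can be written as $u=tu_0+w$ with $t\ge1$ and $w\in F$. It follows that

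$$
\|Xu\|\ge\operatorname{dist}(tXu_0,XF)\ge\operatorname{dist}(Xu_0,XF)\qquad\text{for all }u\in K .
$$

The vector $Xu_0\sim\mathcal N(0,\kappa I_n)$ is uncorrelated with the jointly Gaussian family $(Xw)_{w\in F}$, and so is independent of it. The subspace $XF$ has dimension $s$ almost surely. Hence $Z_K=\operatorname{dist}(Xu_0,XF)^2/\kappa$ has the $\chi^2_{m}$ distribution, which proves the claim.

**Step 3: Averaging.**

Recall that $\mathbb E\,e^{t\chi^2_k}=(1-2t)^{-k/2}$ for $t<1/2$. By Step 1 and Markov's inequality applied to $\exp(\|z\|^2/(4\sigma^2))$,

$$
\mathbb P\big(\mathcal L(T)\le\mathcal L(S_*)\mid X\big)\le2^{(r+1)/2}e^{-q/(24\sigma^2)}\le2^r\,e^{-q/(24\sigma^2)} .
$$

By Step 2,

$$
\mathbb E\,e^{-q/(24\sigma^2)}\le\sum_K\mathbb E\,e^{-\Delta(T)Z_K/24}=2^r\Big(1+\frac{\Delta(T)}{12}\Big)^{-m/2}.
$$

Combining the two displays proves the lemma. ∎

## Appendix B: Proofs for rates and optimality

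We use the bounds $(a/k)^k\le\binom ak\le(ea/k)^k$. We also use $\log(1+cx)\ge c\log(1+x)$ for $c\in[0,1]$ and $x\ge0$. The latter shows that multiplying $\rho$ by a constant changes $N(\rho)$ by at most a constant factor.

### B.1 Proof of Corollary 2 and of (6)

In each case we verify (5).

**(a)** Let $M$ be the maximum in (a), and let $L=\log(1/\delta)$. For $r\in[s]$ and $k=\lfloor r/2\rfloor\vee1$, we claim that

$$
r\log(d/r)\le3\Big[\log\binom{d-s}{k}+L\Big]\le3M\,(r\rho\wedge1).
$$

The second inequality holds because $k\le r$. For $r\ge2$, the first follows from $(d-s)/k\ge d/r$ and $k\ge r/3$. For $r=1$, it follows from $d\le2(d-s)$ and $(d-s)/\delta\ge2$.

Also $L\le M(r\rho\wedge1)$ and $\log(1+r\Delta/12)\ge(r\rho\wedge1)/13$. Hence the maximum in (5) is at most $13\cdot38\,M\le500M$. The claim at $r=s$ gives $s\log2\le3M$, so $s\le500M$ as well.

**(b)** Put $f(r)=r\log(d/r)/\log(1+r\rho)$. Since $r\log(d/r)\ge\log2$, the right side of (5) is $\lesssim s\vee\max_rf(r)$. It therefore suffices to show that $f(r)\le3N(\rho)$ for all $r\in[s]$.

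If $r\rho\le1$, then $\log(1+r\rho)\ge r\rho/2$, so $f(r)\le2(\log d)/\rho$.

If $r\rho>1$, write $s=2^tr$ with $t\ge0$. Both $\log(d/s)$ and $\log(1+r\rho)$ are at least $\log2$, so

$$
\log(d/r)\le(1+t)\log(d/s),\qquad\log(1+s\rho)\le(1+t)\log(1+r\rho).
$$

Thus $f(r)\le2^{-t}(1+t)^2f(s)\le3f(s)\le 3N(\rho)$.

**(c)** By (b), it suffices to prove the first inequality in (6). For $d\ge3$ we have $\log d\le2\log(d-s)$. If $s\rho\le1$, then $f(s)\le2(\log d)/\rho$. Otherwise,

$$
f(s)\le2s\log(d/s)\le2\log\binom{d-s}s+2s .
$$

In both cases $N(\rho)\lesssim s\vee N_0(\rho)$. The second inequality in (6) follows from $\log\binom{d-s}{s}\lesssim s\log(d/s)=f(s)\log(1+s\rho)$.

The stated choices of $\rho$ are admissible by (4). ∎

### B.2 Proof of Theorem 3

**Upper bound.** By (4), KL-BSS has $\Delta\ge c_0\rho$ on both classes. Apply Corollary 2(b).

**Lower bounds.** Take $\Sigma=\omega I_d$ with $\omega=(c_0\vee1)\sigma_{\min}^2$. For every support, the definitions give $\lambda_{\mathrm B}=\omega$ and $\lambda_{\mathrm K}\ge\omega$. Hence both classes contain $\Theta\times\{\omega I_d\}$. Put $\rho'=\omega\beta_{\min}^2/\sigma^2\asymp\rho$, and suppose that some estimator has error at most $\delta<1/2$ on this set. We show that $n\gtrsim N(\rho')$.

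*The last two terms.* We use Fano's inequality (Cover and Thomas, 2006, Section 2.10). Let $J$ be uniform on $M\ge2$ values, let the data have law $P_J$, and suppose $J$ can be estimated with error probability $p$. Then, with $h$ the binary entropy and $Q$ any law for the data,

$$
\log M-p\log(M-1)-h(p)\ \le\ I(J;\text{data})\ \le\ \max_J\mathrm{KL}(P_J\|Q). \tag{7}
$$

The second inequality holds because the average of $\mathrm{KL}(P_J\|Q)$ equals $I(J;\text{data})+\mathrm{KL}(\bar P\|Q)$, where $\bar P$ is the mixture of the $P_J$.

The number $g=\log M-\frac12\log(M-1)$ is at least $\log2\vee\frac12\log M$. For $p\le\delta$, the left side of (7) is therefore at least

$$
g-h(\delta)\ge\Big(1-\frac{h(\delta)}{\log2}\Big)g\gtrsim\log M .
$$

Fix $r\in\{1,s\}$ and $W=[s-r]$. Let $J$ range over the $M=\binom{d-s+r}{r}$ subsets of $[d]\setminus W$ of size $r$, and set $\beta=\beta_{\min}\sum_{j\in W\cup J}e_j$. Under $Q$, let $X$ keep its law and let

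$$
Y\mid X\sim\mathcal N\Big(\beta_{\min}\sum_{j\in W}X_j,\ \sigma^2(1+r\rho')I_n\Big).
$$

The variable $\mu=\beta_{\min}\sum_{j\in J}X_{1j}$ has $\mathbb E\mu^2=r\rho'\sigma^2$. The formula for the divergence between two normal laws gives

$$
\mathrm{KL}(P_J\|Q)=\frac n2\Big[\log(1+r\rho')+\frac{1+\mathbb E\mu^2/\sigma^2}{1+r\rho'}-1\Big]=\frac n2\log(1+r\rho').
$$

Hence $n\gtrsim\log M/\log(1+r\rho')$. For $r=1$ we have $M\ge\sqrt d$, so $n\gtrsim(\log d)/\rho'$. For $r=s$ we have $M\ge(d/s)^s$, so $n\gtrsim s\log(d/s)/\log(1+s\rho')$.

*The first term.* Suppose that $n<s$. Let $W=[s-1]$, and let $J$ be uniform on $\{s,s+1\}$. Independently draw $\beta_W\sim\mathcal N(0,\tau^2I_{s-1})$. Set $\beta_J=\beta_{\min}$ and all other coordinates to zero. As $\tau\to\infty$, we have $\mathbb P(\beta\in\Theta)\to1$, so the estimator identifies $J$ with error at most $\delta+o(1)$.

On the other hand,

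$$
Y\mid X,J\sim\mathcal N\big(\beta_{\min}X_J,\ \sigma^2I_n+\tau^2X_WX_W^\top\big),
$$

and $X_WX_W^\top$ is almost surely invertible because $n\le s-1$. For almost every $X$, the total variation distance between these two conditional laws therefore tends to $0$. By bounded convergence, the smallest possible error in identifying $J$ tends to $1/2>\delta$. This is a contradiction, so $n\ge s$. ∎
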